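\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Assumption}[Def]{Assumption}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Prop}[Def]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dv}{\operatorname{div}}

\title{Onsager--Machlup functional for jump diffusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a factor $1+o(1)$, the probability that an elliptic jump diffusion process stays in a thin tube around a smooth path. The dimension and the jump activity are arbitrary, and the diffusion coefficient, the jump size and the jump intensity may depend on the state. The jumps add a scalar potential and a vector potential to the classical Onsager--Machlup Lagrangian. This yields the Onsager--Machlup functional in closed form for finite activity and for a class of infinite activity models. We also show that no such functional exists for several standard models.
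\end{abstract}

\maketitle

\section{Introduction}

In this paper, we consider a $d$-dimensional jump diffusion process $X$ with $X_0=x_0$ and generator
\begin{equation}\label{gen}
Lf(x)=\frac12\Delta_gf(x)+b(x)\cdot\nabla f(x)+\int_U\Big\{f(x+c(x,u))-f(x)-1_{U_0}(u)c(x,u)\cdot\nabla f(x)\Big\}\kappa(x,u)m(du).
\end{equation}
Here $\Delta_g$ is the Laplace--Beltrami operator of the metric $g=(\sigma\sigma^\top)^{-1}$ given by the diffusion coefficient $\sigma$, the measure $m$ is $\sigma$-finite, and $U_0\subset U$ indexes the compensated jumps. Fix $T>0$. For a path $\vp\in C^2([0,T];\R^d)$ with $\vp_0=x_0$, we put
\[
P_\ep(\vp)=P\Big(\sup_{0\le t\le T}d_g(X_t,\vp_t)<\ep\Big),
\]
where $d_g$ is the Riemannian distance. A real-valued functional $S$ is called an Onsager--Machlup functional if
\begin{equation}\label{omdef}
\lim_{\ep\to0}\frac{P_\ep(\vp)}{P_\ep(\tilde\vp)}=\exp\big(S(\tilde\vp)-S(\vp)\big)
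\end{equation}
for all such paths $\vp$ and $\tilde\vp$. Its minimizers serve as the most probable paths of $X$. Our aim is to find the exact asymptotics of $P_\ep(\vp)$, and to use them to examine whether $S$ exists and what it is.

Without jumps, the problem goes back to \cite{OM53}. It was solved in \cite{DB78}, \cite{TW81} and \cite{FK82}, and the answer is
\begin{equation}\label{classical}
S_0(\vp)=\int_0^T\Big\{\frac12\big|\sigma(\vp_t)^{-1}(\dot\vp_t-b(\vp_t))\big|^2+\frac12\dv_gb(\vp_t)-\frac1{12}R(\vp_t)\Big\}dt,
\end{equation}
where $R$ is the scalar curvature of $g$. Less is known in the presence of jumps. Tubes for equations driven by a Poisson process are studied in \cite{BRT02}, and the logarithmic order of small ball probabilities of L\'evy processes in \cite{AD09}. For scalar equations with additive L\'evy noise, \cite{CD19} proposes a functional by extending the Girsanov argument of \cite{DB78}. As pointed out in \cite{HZD}, that argument does not control the jumps occurring inside the tube.

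The closest work is \cite{HZD}, which describes the jump diffusion case as a long-standing problem. For constant $\sigma$, it proposes a closed-form functional in the finite activity case, and a time-discrete one in the scalar infinite activity case. We will see in Remark \ref{compare} that the former is in general not the limit in \eqref{omdef}.

The difficulty is that the jumps of size $O(\ep)$ need not leave the tube. Their contribution to $\log P_\ep(\vp)$ can diverge almost as fast as $\ep^{-2}$, while \eqref{omdef} requires an error $o(1)$. As in \cite{FK82}, we use normal coordinates along $\vp$ and rescale the tube to a cylinder. We then observe that the whole jump operator becomes a small bilinear form on $H^1_0$, whatever the activity is. Consequently $P_\ep(\vp)$ is governed by a principal eigenvalue which depends analytically on this form. This gives the exact asymptotics without any restriction on the Blumenthal--Getoor index. A reflection argument makes the result explicit when the compensated jumps are symmetric, and in particular for all jumps of finite variation.

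Section \ref{Main} contains the assumptions and the results. They are applied to concrete models in Section \ref{Examples}, and proved in Section \ref{Appendix}.

\section{Main result}\label{Main}

The following notation is used throughout.
\begin{itemize}
\item $D$ is the open unit ball of $\R^d$. The inner product and the norm of $L^2(D)$ are $(\cdot,\cdot)$ and $\|\cdot\|$. Functions on a ball are extended by zero to $\R^d$.
\item $\cH=H^1_0(D)$ is equipped with the norm $\|f\|_\cH=\|\nabla f\|$, and $a_0(f,p)=\frac12\int_D\nabla f\cdot\nabla p\,dy$.
\item $\|B\|_*$ is the norm of a bounded bilinear form $B$ on $\cH\times\cH$. The form of an operator $\mathcal B$ is the continuous extension of $(f,p)\mapsto(\mathcal Bf,p)$ from $C_c^\infty(D)\times C_c^\infty(D)$.
\item $B^\#(f,p)=B(f(-\,\cdot),p(-\,\cdot))$ is the reflection of $B$.
\item A path is an element $\vp$ of $C^2([0,T];\R^d)$ with $\vp_0=x_0$.
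\item The letter $C$ is used for positive constants which do not depend on $\ep$.
\end{itemize}

\subsection{Assumptions}

\begin{Assumption}\label{coef}(Coefficients)
The functions $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times d}$ are smooth and bounded together with all their derivatives, and $\sigma\sigma^\top$ is uniformly positive definite.
\end{Assumption}

Let $U_1=U\setminus U_0$.

\begin{Assumption}\label{jump}(Jump part)
The functions $c$ and $\kappa\ge0$ are measurable, and smooth in $x$. There is a measurable function $\rho:U\to(0,\infty)$ with the following properties.
\begin{enumerate}
\item $\rho\le1$ on $U_0$, and $\int_{U_0}\rho^2dm+\int_{U_1}(\rho\wedge1)dm<\infty$.
\item For every $l\ge0$ there is a constant $C_l$ such that $|\p_x^lc(x,u)|\le C_l\rho(u)$ and $|\p_x^l\kappa(x,u)|\le C_l$.
\item $|c(x,u)|\ge C^{-1}(\rho(u)\wedge1)$.
\end{enumerate}
\end{Assumption}

We measure the jumps in units of the diffusion coefficient, and set
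\[
\nu_i(x,A)=\int_{U_i}1_A\big(\sigma(x)^{-1}c(x,u)\big)\kappa(x,u)m(du)\quad(i=0,1),\qquad \nu=\nu_0+\nu_1.
\]
The next condition is imposed only where it is stated.

\begin{Assumption}\label{sym}(Symmetry of the compensated jumps)
For every $x$, the measure $\nu_0(x,\cdot)$ is invariant under $z\mapsto-z$.
\end{Assumption}

A few comments on these conditions are in order.
\begin{itemize}
\item Assumption \ref{jump} allows $m$ to be any L\'evy measure on $\R^d\setminus\{0\}$, with $c(x,u)=\Gamma(x)u$ for a uniformly invertible matrix function $\Gamma\in C_b^\infty$. Condition (3) ensures that a jump with $\rho(u)$ much larger than $\ep$ leaves the tube.
\item If $\int_U(\rho\wedge1)dm<\infty$, the compensator can be moved into $b$, so that $U_0=\emptyset$. Thus Assumption \ref{sym} is no restriction for jumps of finite variation.
\item The It\^o drift of the continuous part is $b^i-\frac12\sum_{j,k}g^{jk}\Gamma^i_{jk}$, where $\Gamma^i_{jk}$ are the Christoffel symbols. It equals $b$ when $\sigma$ is constant.
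\end{itemize}

For $\eta>0$, let $X^\eta$ be the process obtained by replacing $m$ with the finite measure $1_{\{\rho>\eta\}}m$. We start it from the uniform distribution on $\{|x-x_0|<\eta\}$.

\begin{Prop}\label{wp}
Under Assumptions \ref{coef} and \ref{jump}, the martingale problem for $(L,C_b^2)$ is well-posed. Moreover, $X^\eta$ converges in law to $X$ in the Skorokhod space as $\eta\to0$.
\end{Prop}

\subsection{Principal eigenvalues}

Let $\mu_0$ be the first Dirichlet eigenvalue of $-\frac12\Delta$ on $D$, and let $\psi>0$ be its eigenfunction with $\|\psi\|=1$. The eigenvalue is simple and $\psi$ is radial. We define
\[
c_d=\psi(0)\int_D\psi\,dy,\qquad Q(z)=\frac12\int_{\R^d}\big(\psi(y+z)-\psi(y)\big)^2dy.
\]
The function $Q$ is radial, equals $1$ for $|z|\ge2$, and is comparable to $|z|^2\wedge1$. For a L\'evy measure $n$, we write
\begin{equation}\label{ray}
\Lambda_\ep[n]=\inf\Big\{\frac12\int|\nabla f|^2dy+\frac12\iint\big(f(y+z)-f(y)\big)^2dy\,n(dz)\ :\ f\in H^1_0(\ep D),\ \int f^2dy=1\Big\}.
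\end{equation}
This is the first eigenvalue on $\ep D$ of the sum of a Wiener process and an independent symmetric L\'evy process whose L\'evy measure is the symmetrization of $n$.

The strength of the jumps at scale $\ep$ is measured by
\[
\delta_\ep=\delta^0_\ep+\delta^1_\ep,\qquad \delta^0_\ep=\int_{U_0}(\rho^2\wedge\ep\rho)dm,\qquad\delta^1_\ep=\ep\int_{U_1}(\rho\wedge\ep)dm.
\]
By dominated convergence, $\delta^0_\ep=o(1)$ and $\delta^1_\ep=o(\ep)$ as $\ep\to0$.

\subsection{Main result}

The first theorem requires no symmetry. It involves a scalar potential $V_\ep(x)$ and a vector potential $W_\ep(x)$. In normal coordinates at $x$, let $\cJ$ denote the integral operator in \eqref{gen}. Then $V_\ep(x)$ is the principal Dirichlet eigenvalue of $-\frac12\Delta-\cJ$ on $\ep D$, and $W_\ep(x)$ is its gradient with respect to an added constant drift. The precise definition is \eqref{VW}. Neither of them depends on $b$, $T$ or the path.

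\begin{Thm}\label{general}
Under Assumptions \ref{coef} and \ref{jump}, for every path $\vp$ we have, as $\ep\to0$,
\begin{equation}\label{main1}
P_\ep(\vp)=(c_d+o(1))\exp\Big(-S_0(\vp)-\int_0^T\Big\{V_\ep(\vp_t)+W_\ep(\vp_t)\cdot\sigma(\vp_t)^{-1}\big(b(\vp_t)-\dot\vp_t\big)\Big\}dt\Big).
\end{equation}
Moreover, locally uniformly in $x$,
\begin{align}
V_\ep(x)&=\frac{\mu_0}{\ep^2}+\int Q(z/\ep)\nu(x,dz)+O\Big(\frac{\delta_\ep(\delta_\ep+\ep)}{\ep^2}\Big),\label{Vexp}\\
W_\ep(x)&=-\int zQ(z/\ep)\nu_0(x,dz)+O\Big(\frac{\delta_\ep^2}{\ep}\Big)+o(1).\label{Wexp}
\end{align}
\end{Thm}

Under Assumption \ref{sym}, the vector potential can be dropped and the jump kernel can be frozen at the center of the tube.

\begin{Thm}\label{frozen}
Under Assumptions \ref{coef}--\ref{sym}, for every path $\vp$ we have, as $\ep\to0$,
\begin{equation}\label{main2}
P_\ep(\vp)=(c_d+o(1))\exp\Big(-S_0(\vp)-\int_0^T\Lambda_\ep[\nu(\vp_t,\cdot)]dt\Big).
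\end{equation}
\end{Thm}

This gives the Onsager--Machlup functional whenever the state-dependent part of $\nu$ has finite mass.

\begin{Cor}\label{om}
Suppose Assumptions \ref{coef}--\ref{sym}. Suppose also that $\nu(x,\cdot)=n+\pi(x,\cdot)$, where $n$ is a L\'evy measure and $\pi(x,\cdot)$ is a finite signed measure whose total variation is locally bounded in $x$. Then
\[
P_\ep(\vp)=(c_d+o(1))\exp\big(-T\Lambda_\ep[n]-S(\vp)\big),\qquad S(\vp)=S_0(\vp)+\int_0^T\pi(\vp_t,\R^d)dt.
\]
In particular, $S$ is an Onsager--Machlup functional.
\end{Cor}

The finiteness of $\pi$ cannot be removed.

\begin{Cor}\label{dich}
Suppose Assumptions \ref{coef}--\ref{sym}, and that $\nu(x,\cdot)=\lambda(x)n$ for a L\'evy measure $n$ and a continuous function $\lambda$. Then an Onsager--Machlup functional exists if and only if $n$ is finite or $\lambda$ is constant. If $n$ is infinite, then
\begin{equation}\label{degenerate}
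\log\frac{P_\ep(\vp)}{P_\ep(\tilde\vp)}=\Big(\int_0^T\big\{\lambda(\tilde\vp_t)-\lambda(\vp_t)\big\}dt+o(1)\Big)\int Q(z/\ep)n(dz),
\end{equation}
and the last integral tends to infinity.
\end{Cor}

\begin{Rem}\label{compare}
For intensity $\lambda(x)$ and jump density $F$, the functional proposed in \cite{HZD} contains the modified drift
\[
b(x)+\int z\int_0^1\frac{\lambda(x-\theta z)F(-\theta z)}{F(0)}d\theta\,F(z)dz.
\]
It therefore depends on the values of $\lambda$ away from the path. Since $P_\ep(\vp)$ does not change when $\lambda$ is modified outside the tube, that functional cannot satisfy \eqref{omdef} in general. The functional which does is \eqref{finite} below.
\end{Rem}

\begin{Rem}
Our argument needs a nondegenerate Wiener part and a continuous reference path. Pure jump processes and tubes around discontinuous paths are not covered.
\end{Rem}

\section{Examples}\label{Examples}

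In this section, $\lambda$ and $\ell$ are positive functions in $C_b^\infty$, and $\ell$ is bounded away from zero.

\medskip\noindent\textbf{Finite activity.}
Let $\sigma$ be the identity, and let uncompensated jumps occur at rate $\lambda(x)$ with a law $F$ on $\R^d\setminus\{0\}$. Corollary \ref{om} with $n=0$ gives $P_\ep(\vp)\sim c_d\exp(-\mu_0T\ep^{-2}-S(\vp))$, where
\begin{equation}\label{finite}
S(\vp)=\int_0^T\Big\{\frac12|\dot\vp_t-b(\vp_t)|^2+\frac12\dv b(\vp_t)+\lambda(\vp_t)\Big\}dt.
\end{equation}
The law $F$ does not appear.

\medskip\noindent\textbf{Additive L\'evy noise.}
Let $\sigma$ be constant. Let the jump part be the sum of a symmetric L\'evy process and an uncompensated L\'evy process of finite variation. Then $\pi=0$ and $S=S_0$. In the scalar finite variation case, this confirms the functional proposed in \cite{CD19}.

\medskip\noindent\textbf{Variance gamma noise with state-dependent scale.}
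Let $d=1$, $\sigma=1$, $\kappa=1$, $c(x,u)=\ell(x)u$ and $m(du)=|u|^{-1}e^{-|u|}du$. The activity is infinite, but Corollary \ref{om} applies with $n=m$. Frullani's integral gives
\[
S(\vp)=S_0(\vp)+2\int_0^T\log\ell(\vp_t)dt.
\]

\medskip\noindent\textbf{Stable-like jumps.}
Let $\nu(x,dz)=\lambda(x)|z|^{-d-\alpha}dz$ with $0<\alpha<2$, compensated symmetrically. After rescaling \eqref{ray} to $D$, its jump term is $\lambda(x)\ep^{2-\alpha}$ times a fixed bounded form on $\cH$. By Lemma \ref{pert} below, $\ep^2\Lambda_\ep[\nu(x,\cdot)]$ is therefore a convergent power series in $\lambda(x)\ep^{2-\alpha}$. Hence there are constants $\gamma_k$, depending only on $d$ and $\alpha$, such that
\[
P_\ep(\vp)\sim c_d\exp\Big(-\frac{\mu_0T}{\ep^2}-\sum_{k=1}^{\lfloor2/(2-\alpha)\rfloor}\gamma_k\,\ep^{k(2-\alpha)-2}\int_0^T\lambda(\vp_t)^kdt-S_0(\vp)\Big).
\]
Here $\gamma_1=\int Q(z)|z|^{-d-\alpha}dz>0$. An Onsager--Machlup functional exists only if $\lambda$ is constant.

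\medskip\noindent\textbf{Skewed stable noise.}
Let $d=1$, $\sigma=1$ and $\nu(x,dz)=(C_+1_{\{z>0\}}+C_-1_{\{z<0\}})|z|^{-1-\alpha}dz$ with $C_+\ne C_-$. The case $\alpha<1$ belongs to the second example.

Let $1\le\alpha<2$ and compensate the jumps with $|z|\le1$. Then $V_\ep$ and $W_\ep$ do not depend on $x$. The order of $\delta_\ep$ is $\ep^{2-\alpha}$ for $\alpha>1$ and $\ep\log(1/\ep)$ for $\alpha=1$. Thus \eqref{Wexp} yields
\[
W_\ep\sim-(C_+-C_-)\times\begin{cases}\log(1/\ep),&\alpha=1,\\[2pt] \ep^{1-\alpha}\int_0^\infty z^{-\alpha}Q(z)dz,&1<\alpha<2.\end{cases}
\]
By \eqref{main1}, the ratio in \eqref{omdef} tends to $0$ or $\infty$ whenever $\int_0^T(b(\vp_t)-\dot\vp_t)dt$ differs between the two paths. So no Onsager--Machlup functional exists, although the noise is additive. Unless $b$ is constant, this remains true when both endpoints are fixed.

\section{Appendix}\label{Appendix}

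We fix a closed ball $\cK$ which contains the range of $\vp$. All estimates below are uniform in $x\in\cK$ and hold for sufficiently small $\ep$.

\subsection{Proof of Proposition \ref{wp}}

The argument is the usual perturbation method. Write $L=L^c+\cJ'+\cJ''$, where $L^c=\frac12\Delta_g+b\cdot\nabla$, and $\cJ'$ and $\cJ''$ are the integrals in \eqref{gen} over $\{\rho\le1\}$ and $\{\rho>1\}$.

For $\rho\le1$, the $C^{1/2}$-norm of the integrand is at most $C\rho\|f\|_{C^{3/2}}$. On $U_0$ it is also at most $C\rho^2\|f\|_{C^{5/2}}$. By interpolation, for every $\zeta>0$,
\[
\|\cJ'f\|_{C^{1/2}}\le\zeta\|f\|_{C^{5/2}}+C_\zeta\|f\|_\infty.
\]
For $\lambda>0$, the operator $\lambda-L^c$ is an isomorphism from $C_b^{5/2}$ onto $C_b^{1/2}$ (\cite[Section 4.3]{Kry96}). The maximum principle gives $\lambda\|f\|_\infty\le\|(\lambda-L^c-\tau\cJ')f\|_\infty$ for $\tau\in[0,1]$. Hence, by the method of continuity, $\lambda-L^c-\cJ'$ has an inverse $G_\lambda$ on $C_b^{1/2}$, and $\|G_\lambda f\|_\infty\le\lambda^{-1}\|f\|_\infty$.

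Take two solutions of the martingale problem with the same initial law, and let $\Xi$ be the difference of their $\lambda$-potential measures. Then $\Xi((\lambda-L)G_\lambda f)=0$, that is, $\Xi(f)=\Xi(\cJ''G_\lambda f)$. Since $\cJ''$ is bounded for the supremum norm, the total variation of $\Xi$ satisfies $\|\Xi\|_{TV}\le C\lambda^{-1}\|\Xi\|_{TV}$. So $\Xi=0$ for large $\lambda$. The one-dimensional marginals therefore coincide, and uniqueness follows from \cite[Theorem 4.4.2 and Corollary 4.4.3]{EK86}.

The process $X^\eta$ is constructed by interlacing a diffusion with its jumps. The characteristics of these processes are uniformly bounded, and their large jumps are uniformly tight. Thus the family is tight by Aldous' criterion. For $f\in C_b^2$, their generators applied to $f$ converge uniformly to the bounded continuous function $Lf$. Every limit point hence solves the martingale problem for $L$. This proves the convergence, and the same construction gives existence for any initial law. \qed

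\subsection{Proof of Theorem \ref{general}}

We need four lemmas. The first one collects the facts from perturbation theory. For $\omega\in\R^d$, let $A_\omega$ be the form of $\omega\cdot\nabla$.

\begin{Lem}\label{pert}
On a neighborhood of $0$ in the space of bounded bilinear forms on $\cH$, there are analytic maps $B\mapsto\mu(B)\in\R$ and $B\mapsto\psi_B\in\cH$, with bounded derivatives up to order three, such that $\mu(0)=\mu_0$, $\psi_0=\psi$ and
\begin{equation}\label{eig}
(\psi_B,\psi)=1,\qquad a_0(\psi_B,p)-B(\psi_B,p)=\mu(B)(\psi_B,p)\quad(p\in\cH).
\end{equation}
They have the following properties.
\begin{enumerate}
\item $\mu(B^\#)=\mu(B)$.
\item If $B$ is symmetric, then $\mu(B)=\inf\{a_0(f,f)-B(f,f):f\in\cH,\ \|f\|=1\}$.
\item For small $\omega$, we have $\mu(A_\omega)=\mu_0+\frac12|\omega|^2$ and $\mu'(A_\omega)[B]=-B(e^{-\omega\cdot y}\psi,e^{\omega\cdot y}\psi)$.
\end{enumerate}
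\end{Lem}

\begin{proof}
Put $\psi_B=\psi+\chi$ with $(\chi,\psi)=0$. Then \eqref{eig} is a polynomial equation in $(B,\mu,\chi)$ with values in the dual space $\cH'$. Its derivative in $(\mu,\chi)$ at $(0,\mu_0,0)$ is an isomorphism, because $\mu_0$ is simple and isolated. The analytic implicit function theorem gives the two maps. Local uniqueness gives (1), since $\psi$ is even.

If $B$ is symmetric, the quadratic form $a_0-B$ lies between $(1-2\|B\|_*)a_0$ and $(1+2\|B\|_*)a_0$. By the min-max principle, only its first eigenvalue is close to $\mu_0$. This proves (2).

Finally, $e^{-\omega\cdot y}\psi$ and $e^{\omega\cdot y}\psi$ are eigenfunctions of $-\frac12\Delta-\omega\cdot\nabla$ and of its adjoint, with eigenvalue $\mu_0+\frac12|\omega|^2$. Write \eqref{eig} for $A_\omega+\tau B$ with $p=e^{\omega\cdot y}\psi$, and differentiate at $\tau=0$. This gives (3).
\end{proof}

In particular,
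\begin{equation}\label{ders}
\mu'(0)[B]=-B(\psi,\psi),\qquad\mu'(0)[A_\omega]=0,\qquad\mu''(0)[A_\omega,A_\omega]=|\omega|^2.
\end{equation}

The second lemma estimates the form of a single jump. Its point is that two derivatives with respect to a parameter cost no regularity of $f$.

\begin{Lem}\label{single}
Let $h(\tau,y)\in\R^d$ and $k(\tau,y)\in\R$ be smooth for $\tau$ in an interval and $y\in\bar D$, with $|\p_yh|\le\frac12$ and $|\p_y^2h|\le1$. Suppose that
\[
\|\p_\tau^lh(\tau,\cdot)\|_{C^1}\le r\beta^l,\qquad\|\p_\tau^lk(\tau,\cdot)\|_{C^1}\le C\beta^l\qquad(l=0,1,2).
\]
Then, for $f,p\in C_c^\infty(D)$ and $l=0,1,2$,
\[
\Big|\p_\tau^l\int_D\big\{f(y+h)-f(y)-h\cdot\nabla f(y)\big\}kp\,dy\Big|\le Cr^2\beta^l\|f\|_\cH\|p\|_\cH.
\]
\end{Lem}

\begin{proof}
For $s\in[0,1]$, the map $y\mapsto y+sh$ is injective on $D$ and its Jacobian determinant is at least $2^{-d}$. By the chain rule,
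\[
(\nabla\p_jf)(y+sh)=\big((I+s\p_yh)^\top\big)^{-1}\nabla_y\big[(\p_jf)(y+sh)\big].
\]
Integration by parts, the Cauchy--Schwarz inequality and a change of variables then give
\begin{equation}\label{ibp}
\Big|\int_D(\p_i\p_jf)(y+sh)\,G(y)p(y)dy\Big|\le C\|G\|_{C^1}\|f\|_\cH\|p\|_\cH.
\end{equation}
Let $F=f(y+h)-f(y)-h\cdot\nabla f(y)$. We have
\begin{align*}
F&=\int_0^1(1-s)\nabla^2f(y+sh)[h,h]ds,\qquad \p_\tau F=\int_0^1\nabla^2f(y+sh)[h,\p_\tau h]ds,\\
\p_\tau^2F&=\int_0^1\nabla^2f(y+sh)[h,\p_\tau^2h]ds+\nabla^2f(y+h)[\p_\tau h,\p_\tau h].
\end{align*}
The claim follows from Leibniz's rule and \eqref{ibp}.
\end{proof}

Next we rescale the tube. Let $\Psi_x(\xi)=\exp_x(\sigma(x)\xi)$, where $\exp_x$ is the exponential map of $g$, and let $\Phi_x$ be its local inverse. Both are smooth in all variables, and $\Psi_x$ maps $\ep D$ onto the geodesic ball with center $x$ and radius $\ep$.

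By Assumption \ref{jump}(3), we can fix $K\ge1$ with the following property. If $\rho(u)>Kz$ with $z=\ep$, then the jump $c(\cdot,u)$ from any point of this ball leaves it, and $|\sigma(x)^{-1}c(x,u)|\ge2\ep$.

We interpolate between the actual and the frozen jump operator. For $\theta\in[-1,1]$ and $y\in\bar D$, put $x_\theta=\Psi_x(\theta\ep y)$, $c_\theta=c(x_\theta,u)$, $k_\theta=\kappa(x_\theta,u)$ and
\[
e_\theta=\frac1\ep\,\p\Phi_x(x_\theta)c_\theta,\qquad h_\theta=\frac1\ep\int_0^1\p\Phi_x(x_\theta+s\theta c_\theta)c_\theta\,ds.
\]
The last quantity is used only for $\rho(u)\le K\ep$. Let $J_\theta=J^0_\theta+J^1_\theta$ be the form of
\[
\cJ_\theta f(y)=\ep^2\int_U\Big\{1_{\{\rho\le K\ep\}}f(y+h_\theta)-f(y)-1_{U_0}e_\theta\cdot\nabla f(y)\Big\}k_\theta\,dm,
\]
where $J^i_\theta$ is the contribution of $U_i$.

Since $y+h_1=\ep^{-1}\Phi_x(x_1+c_1)$, the operator $\cJ_1$ is $\ep^2$ times the integral operator of \eqref{gen} in the coordinate $y$. In particular, it does not depend on $K$. For $\theta=0$ we obtain the L\'evy operator
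\begin{equation}\label{Jzero}
\cJ_0f(y)=\ep^2\sum_{i=0,1}\int\Big\{f(y+z/\ep)-f(y)-1_{\{i=0\}}\frac z\ep\cdot\nabla f(y)\Big\}\nu_i(x,dz).
\end{equation}

\begin{Lem}\label{forms}
For $i=0,1$ and $\theta\in[-1,1]$,
\[
\|J^i_\theta\|_*\le C\delta^i_\ep,\qquad\|J^i_\theta-J^i_0\|_*\le C\ep\delta^i_\ep,\qquad\|J^i_1+J^i_{-1}-2J^i_0\|_*\le C\ep^2\delta^i_\ep.
\]
With respect to $\|\cdot\|_*$, the form $J_1$ is continuous in $\ep$, and Lipschitz continuous in $x$ with constant $C\delta_\ep$. The same constants $C$ can be used when $m$ is restricted to a subset of $U$.
\end{Lem}

\begin{proof}
Fix $u$, and consider the $l$-th derivative in $\theta$ of the form of the integrand, including the factor $\ep^2$, for $l=0,1,2$.

If $\rho>K\ep$, only $-k_\theta f$ and $-1_{U_0}k_\theta e_\theta\cdot\nabla f$ are present. Each derivative in $\theta$ produces a factor $O(\ep)$. We get the bound $C\ep\rho\,\ep^l$ on $U_0$ and $C\ep^2\ep^l$ on $U_1$.

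Let $\rho\le K\ep$. Then $h_\theta=O(\rho/\ep)$. Each derivative of $h_\theta$ or $k_\theta$ in $y$ or $\theta$ produces a factor $O(\ep)$, because $c_\theta=O(\ep)$. Lemma \ref{single} applies with $r=C\rho/\ep$ and $\beta=\ep$, and gives the bound $C\rho^2\ep^l$. What remains is a first order operator.
\begin{itemize}
\item On $U_1$, its coefficient is $\ep^2k_\theta h_\theta$. It contributes $C\ep\rho\,\ep^l$, which also dominates $\rho^2\ep^l$.
\item On $U_0$, its coefficient is
\[
\ep^2k_\theta(h_\theta-e_\theta)=\ep\theta k_\theta\int_0^1(1-s)\p^2\Phi_x(x_\theta+s\theta c_\theta)[c_\theta,c_\theta]ds.
\]
Its $l$-th derivative is $O(\rho^2\ep^l)$.
\end{itemize}
Integration in $u$ yields $|\p_\theta^lJ^i_\theta(f,p)|\le C\ep^l\delta^i_\ep\|f\|_\cH\|p\|_\cH$ for $f,p\in C_c^\infty(D)$. The three inequalities follow by Taylor's formula and density.

The same computation, with a coordinate of $x$ as the parameter and $\beta=1$, gives the Lipschitz bound. For $\ep$ in an interval $[\ep_1/2,\ep_1]$, we may define $J_1$ with the common threshold $K\ep_1$. Taking $\ep$ as the parameter, with $\beta=1/\ep_1$, then shows the continuity. All bounds were obtained for each $u$ separately, which proves the last assertion.
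\end{proof}

We can now define the potentials by
\begin{equation}\label{VW}
V_\ep(x)=\ep^{-2}\mu(J_1),\qquad W_\ep(x)\cdot\omega=\ep^{-1}\mu'(J_1)[A_\omega]\quad(\omega\in\R^d).
\end{equation}

For $f\in C_c^\infty(D)$, apply $\ep^2(\p_t+L)$ to the function $f(\ep^{-1}\Phi_{\vp_t}(\cdot))$, extended by zero outside the tube. At the point $\Psi_{\vp_t}(\ep y)$, the result is
\begin{equation}\label{resc}
\mathcal A_tf(y)=\frac12\Delta f(y)+\mathcal Gf(y)+\ep w(\ep y)\cdot\nabla f(y)+\cJ_1f(y),
\end{equation}
with $x=\vp_t$. Here $\mathcal G$ is the difference between $\frac12\ep^2\Delta_g$, written in the coordinate $y$, and $\frac12\Delta$. The vector field is $w=w_1+w_2$, where
\[
w_1=(\p\Phi_x\,b)\circ\Psi_x,\qquad w_2=(\p_t\Phi_{\vp_t})\circ\Psi_x.
\]
In normal coordinates the metric is $I+O(|\xi|^2)$, so the coefficients of $\mathcal G$ are $O(\ep^2)$ in $C^1(\bar D)$.

Let $B_t$ be the form of $\mathcal A_t-\frac12\Delta$, and put $\beta_\ep=\delta_\ep+\ep$. By Lemma \ref{forms} and $\vp\in C^2$,
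\begin{equation}\label{Bt}
\|B_t\|_*\le C\beta_\ep,\qquad\|B_t-B_{t'}\|_*\le C|t-t'|.
\end{equation}
The fourth lemma is an adiabatic approximation for the killed process.

\begin{Lem}\label{adia}
Let $I(\ep)=\ep^{-2}\int_0^T\mu(B_t)dt$. Then $P_\ep(\vp)=(c_d+o(1))e^{-I(\ep)}$.
\end{Lem}

\begin{proof}
We first work with $X^\eta$, where $\eta$ is so small that $X^\eta_0$ lies inside the tube. Let $B^\eta_t$ and $I^\eta(\ep)$ be the corresponding quantities. The bounds \eqref{Bt} hold uniformly in $\eta$.

We use the time $s=t/\ep^2\in[0,s_1]$, where $s_1=T/\ep^2$, and write $\tilde B_s=B^\eta_{\ep^2s}$. Let $Y_s=\ep^{-1}\Phi_{\vp_t}(X^\eta_t)$, killed when $X^\eta$ first leaves the tube, and let $P^\eta_\ep$ be its survival probability up to $s_1$.

\emph{Step 1: the forward equation.}
We expand the law of $Y_s$ according to the number of jumps, as is done for transition densities in, for example, \cite{KNT22} and \cite{Ueh25}. Between jumps, $Y$ is a uniformly elliptic diffusion whose coefficients are smooth in $y$ and $C^1$ in $s$. Let $\mathcal U(s,s')$ be the forward evolution on $L^2(D)$ of this diffusion, absorbed at $\p D$ and killed at the total jump rate. By the Feynman--Kac formula, it is the solution operator of the corresponding Dirichlet problem.

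The jump kernel
\[
\mathcal N_sf(y)=\ep^2\int_{\{\eta<\rho\le K\ep\}}f(y+h_1)k_1\,dm
\]
is bounded on $L^2(D)$, by the change of variables in Lemma \ref{single}. Let $p_0\in L^2(D)$ be the initial density. On the event of exactly $i$ jumps, $Y_s$ has the density $p^{(i)}_s$ given by
\[
p^{(0)}_s=\mathcal U(s,0)p_0,\qquad p^{(i+1)}_s=\int_0^s\mathcal U(s,s')\mathcal N_{s'}^*p^{(i)}_{s'}ds'.
\]
For fixed $\ep$ and $\eta$, we have $\sup_s\|p^{(i)}_s\|\le C_{\ep,\eta}^{i+1}/i!$. Thus $p_s=\sum_ip^{(i)}_s$ satisfies Duhamel's formula with the source $\mathcal N_s^*p_s$, which is bounded in $L^2(D)$. By the variational theory of parabolic equations (\cite[Chapter 3]{LM72}), $p$ belongs to $L^2(0,s_1;\cH)\cap H^1(0,s_1;\cH')$, and
\begin{equation}\label{fwd}
\langle\p_sp_s,f\rangle=-a_0(f,p_s)+\tilde B_s(f,p_s)\qquad(f\in\cH).
\end{equation}
From now on, the constants do not depend on $\eta$.

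\emph{Step 2: short times.}
Taking $f=p_s$ gives $\p_s\|p_s\|^2\le-\frac12\|p_s\|_\cH^2$. Since $\|p_s\|_{L^1}\le1$, Nash's inequality $\|p\|^{2+4/d}\le C\|p\|_\cH^2\|p\|_{L^1}^{4/d}$ (\cite{Nas58}) yields
\begin{equation}\label{nash}
\|p_s\|\le Cs^{-d/4}.
\end{equation}
For $\chi\in C_c^\infty(D)$, Taylor's formula shows that $\|\mathcal A_t\chi\|_\infty\le C_\chi$. This bound is uniform in $t$ and $\ep$, and also holds for the truncated operators. We may take $C_\chi\ge1$. Hence \eqref{fwd} implies, for $s_0\in(0,1]$,
\begin{equation}\label{short}
|(p_{s_0},\psi)-(p_0,\psi)|\le2\|\psi-\chi\|_\infty+C_\chi s_0.
\end{equation}

\emph{Step 3: long times.}
Put $\tilde\mu_s=\mu(\tilde B_s)$, $\tilde\psi_s=\psi_{\tilde B_s}$ and $q_s=\exp(\int_0^s\tilde\mu_{s'}ds')p_s$. By Lemma \ref{pert} and \eqref{Bt},
\[
|\tilde\mu_s-\mu_0|+\|\tilde\psi_s-\psi\|_\cH\le C\beta_\ep,\qquad\|\p_s\tilde\psi_s\|_\cH\le C\ep^2.
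\]
Decompose $q_s=\alpha_s\psi+r_s$ with $(r_s,\psi)=0$, and set $M_s=(q_s,\tilde\psi_s)$. The normalization in \eqref{eig} gives
\begin{equation}\label{alphaM}
|M_s-\alpha_s|=|(r_s,\tilde\psi_s-\psi)|\le C\beta_\ep\|r_s\|.
\end{equation}
By \eqref{eig} and \eqref{fwd}, $\langle\p_sq_s,\tilde\psi_s\rangle=0$. Since $(\p_s\tilde\psi_s,\psi)=0$, it follows that
\begin{equation}\label{dM}
|\p_sM_s|=|(r_s,\p_s\tilde\psi_s)|\le C\ep^2\|r_s\|.
\end{equation}

Next, \eqref{fwd} with $f=r_s$ gives
\[
\frac12\p_s\|r_s\|^2=\tilde\mu_s\|r_s\|^2-a_0(r_s,r_s)+\tilde B_s(r_s,r_s)+\alpha_s\tilde B_s(r_s,\psi).
\]
Because of the spectral gap, $a_0(r,r)-\mu_0\|r\|^2\ge C^{-1}\|r\|_\cH^2$ whenever $(r,\psi)=0$. Using \eqref{alphaM} and Young's inequality, we find a constant $\gamma>0$ such that
\[
\p_s\|r_s\|^2\le-2\gamma\|r_s\|^2+C\beta_\ep^2M_s^2.
\]
Let $M^*=\sup_{s_0\le s\le s_1}|M_s|$. For $s\in[s_0,s_1]$, Gronwall's inequality and then \eqref{dM} show that
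\[
\|r_s\|\le e^{-\gamma(s-s_0)}\|r_{s_0}\|+C\beta_\ep M^*,\qquad|M_s-M_{s_0}|\le C\ep^2\|r_{s_0}\|+C\beta_\ep M^*.
\]
In the second bound we used $\ep^2s_1=T$. As $\beta_\ep\to0$, that bound and \eqref{nash} give $M^*\le Cs_0^{-d/4}$. Together with \eqref{alphaM}, we arrive at
\begin{equation}\label{long}
|\alpha_{s_1}-\alpha_{s_0}|+\|r_{s_1}\|\le C\beta_\ep s_0^{-d/4}.
\end{equation}

\emph{Step 4: removal of the truncation.}
We have $e^{I^\eta(\ep)}P^\eta_\ep=(q_{s_1},1)$ and $\alpha_{s_0}=e^{O(s_0)}(p_{s_0},\psi)$. Let $\eta\to0$ with $\ep$ fixed. Then $(p_0,\psi)\to\psi(0)$. Also $I^\eta(\ep)\to I(\ep)$, by Lemma \ref{forms} applied to $1_{\{\rho\le\eta\}}m$. Therefore \eqref{short} and \eqref{long} give
\[
\limsup_{\eta\to0}\big|e^{I(\ep)}P^\eta_\ep-c_d\big|\le\zeta(\ep):=C\inf_{\chi,\,s_0}\big(\|\psi-\chi\|_\infty+C_\chi s_0+\beta_\ep s_0^{-d/4}\big).
\]
The function $\zeta$ is nondecreasing. It tends to $0$ as $\ep\to0$, because $\psi$ is a uniform limit of functions in $C_c^\infty(D)$.

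The process $X$ almost surely does not jump at $T$, and $\vp$ is continuous. By Proposition \ref{wp}, $\sup_{t\le T}d_g(X^\eta_t,\vp_t)$ thus converges in law to $\sup_{t\le T}d_g(X_t,\vp_t)$. For $\ep'<\ep$, the portmanteau theorem yields
\[
(c_d-\zeta(\ep))e^{-I(\ep')}\le\limsup_{\eta\to0}P^\eta_{\ep'}\le P_\ep(\vp)\le\liminf_{\eta\to0}P^\eta_\ep\le(c_d+\zeta(\ep))e^{-I(\ep)}.
\]
The function $I$ is continuous by Lemma \ref{forms}. Letting $\ep'\uparrow\ep$ completes the proof.
\end{proof}

To prove Theorem \ref{general}, it remains to expand $\mu(B_t)$. Put $x=\vp_t$ and $\omega=\sigma(x)^{-1}(b(x)-\dot\vp_t)$. From $\Phi_x(x)=0$ and $\p\Phi_x(x)=\sigma(x)^{-1}$, we get $w(0)=\omega$. Hence
\begin{equation}\label{split}
B_t=J_1+\ep A_\omega+N,\qquad\|N\|_*\le C\ep^2,
\end{equation}
where $N$ is the form of $\mathcal G+\ep(w(\ep y)-w(0))\cdot\nabla$.

We compute $N(\psi,\psi)$. In the coordinate $\xi$, the Riemannian volume has the density
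\[
\Theta_t(\xi)=1-\frac16\mathrm{Ric}(\xi,\xi)+O(|\xi|^3).
\]
Since $\dv_gb=\Theta_t^{-1}\dv(\Theta_tw_1)$, we have $\dv w_1(0)=\dv_gb(x)$. The measure $\Theta_t\,d\xi$ is the image of a fixed measure under $\Phi_{\vp_t}$. So $\p_t\Theta_t+\dv(\Theta_tw_2)=0$, and evaluation at $\xi=0$ gives $\dv w_2(0)=0$. As $\psi$ is radial, Gauss' lemma shows that
\[
\mathcal G\psi(y)=\frac\ep2(\nabla\log\Theta_t)(\ep y)\cdot\nabla\psi(y).
\]
For any matrix $H$, integration by parts gives $\int_D(Hy\cdot\nabla\psi)\psi\,dy=-\frac12\operatorname{tr}H$. Consequently,
\begin{equation}\label{Npsi}
-N(\psi,\psi)=\ep^2\Big(\frac12\dv_gb(x)-\frac1{12}R(x)\Big)+O(\ep^3).
\end{equation}

Now apply Taylor's formula to $\mu$ at $J_1$. The derivatives of $\mu$ at $J_1$ differ from those at $0$ by $O(\delta_\ep)$. By \eqref{ders} and \eqref{split}, uniformly in $t$,
\[
\mu(B_t)=\mu(J_1)+\ep\mu'(J_1)[A_\omega]+\frac{\ep^2}2|\omega|^2-N(\psi,\psi)+o(\ep^2).
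\]
Combining this with \eqref{VW}, \eqref{Npsi} and Lemma \ref{adia}, we obtain \eqref{main1}.

Finally, we show \eqref{Vexp} and \eqref{Wexp}. By \eqref{Jzero}, for every $\omega\in\R^d$,
\begin{equation}\label{tilt}
J_0(e^{-\omega\cdot y}\psi,e^{\omega\cdot y}\psi)=\ep^2\sum_{i=0,1}\int\Big\{e^{-\omega\cdot z/\ep}\big(1-Q(z/\ep)\big)-1+1_{\{i=0\}}\frac{\omega\cdot z}\ep\Big\}\nu_i(x,dz).
\end{equation}
Lemma \ref{forms} and \eqref{ders} give
\begin{align*}
\mu(J_1)&=\mu_0-J_0(\psi,\psi)+O(\delta_\ep^2+\ep\delta_\ep),\\
\mu'(J_1)[A_\omega]&=\mu''(0)[A_\omega,J_0]+O\big((\delta_\ep^2+\ep\delta_\ep)|\omega|\big).
\end{align*}
The first line and \eqref{tilt} with $\omega=0$ prove \eqref{Vexp}. By Lemma \ref{pert}(3), differentiation of \eqref{tilt} at $\omega=0$ yields
\[
\ep^{-1}\mu''(0)[A_\omega,J_0]=-\int(\omega\cdot z)Q(z/\ep)\nu_0(x,dz)+\int(\omega\cdot z)\big(1-Q(z/\ep)\big)\nu_1(x,dz).
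\]
The last integrand vanishes for $|z|\ge2\ep$, so the last integral is $O(|\omega|\delta^1_\ep/\ep)=o(|\omega|)$. This proves \eqref{Wexp}. \qed

\subsection{Proof of Theorem \ref{frozen}}

Replace $U_0$ by $U_0\times\{+,-\}$, with jump size $\pm c(x,u)$ and measure $\frac12m$ on each copy. By Assumption \ref{sym}, this does not change $L$. Under the simultaneous change of the signs of $\theta$, $y$ and $c$, the point $x_\theta$ and the weight $k_\theta$ are unchanged, while $h_\theta$ and $e_\theta$ change sign. Therefore
\begin{equation}\label{parity}
(J^0_\theta)^\#=J^0_{-\theta}.
\end{equation}
We rewrite \eqref{split} as $B_t=E+F+Z+N$, where
\[
E=\frac12(J_0+J_0^\#),\qquad F=\ep A_\omega+\frac12(J_1-J_1^\#),\qquad Z=\frac12(J_1+J_1^\#)-E.
\]
By \eqref{parity} and Lemma \ref{forms},
\[
\|E\|_*\le C\delta_\ep,\qquad\|F-\ep A_\omega\|_*\le C(\ep\delta^0_\ep+\delta^1_\ep)=o(\ep),\qquad\|Z\|_*\le C(\ep^2\delta^0_\ep+\ep\delta^1_\ep)=o(\ep^2).
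\]
Since $E^\#=E$ and $F^\#=-F$, Lemma \ref{pert}(1) shows that $\tau\mapsto\mu(E+\tau F)$ is even. Thus $\mu'(E)[F]=0$. Taylor's formula at $E$ and \eqref{ders} now give, uniformly in $t$,
\[
\mu(B_t)=\mu(E)+\frac{\ep^2}2|\omega|^2-N(\psi,\psi)+o(\ep^2).
\]
From \eqref{Jzero} we see that $J_0^\#(f,p)=J_0(p,f)$. Hence $E$ is symmetric, and
\begin{equation}\label{Eff}
E(f,f)=-\frac{\ep^2}2\iint\big(f(y+z/\ep)-f(y)\big)^2dy\,\nu(x,dz).
\end{equation}
By Lemma \ref{pert}(2) and scaling, $\mu(E)=\ep^2\Lambda_\ep[\nu(x,\cdot)]$. Then \eqref{main2} follows from \eqref{Npsi} and Lemma \ref{adia}. \qed

\subsection{Proofs of Corollaries \ref{om} and \ref{dich}}

Let $f$ be admissible in \eqref{ray}. The quantity $\frac12\int(f(y+z)-f(y))^2dy$ lies in $[0,2]$, and it equals $1$ for $|z|\ge2\ep$. In the setting of Corollary \ref{om}, this implies
\[
\big|\Lambda_\ep[\nu(x,\cdot)]-\Lambda_\ep[n]-\pi(x,\R^d)\big|\le|\pi|\big(x,\{0<|z|<2\ep\}\big).
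\]
The right-hand side is bounded on $\cK$ and tends to $0$ for each $x$. Corollary \ref{om} follows from \eqref{main2} and dominated convergence.

We turn to Corollary \ref{dich}. If $n$ is finite or $\lambda$ is constant, Corollary \ref{om} applies. Suppose that $n$ is infinite, and put $n_\ep=\int Q(z/\ep)n(dz)$. Then $n_\ep\to\infty$ and $\ep^2n_\ep\to0$. For $f\in\cH$, we have
\[
\int\big(f(y+z)-f(y)\big)^2dy\le C(|z|^2\wedge1)\|f\|_\cH^2.
\]
So the symmetric form \eqref{Eff} satisfies $\|E\|_*\le C\ep^2n_\ep$. By \eqref{ders}, uniformly on $\cK$,
\[
\Lambda_\ep[\lambda(x)n]=\ep^{-2}\mu(E)=\frac{\mu_0}{\ep^2}+\lambda(x)n_\ep+O(\ep^2n_\ep^2)=\frac{\mu_0}{\ep^2}+(\lambda(x)+o(1))n_\ep.
\]
Inserting this into \eqref{main2}, we obtain \eqref{degenerate}. If $\lambda$ is not constant, there are two paths along which its integrals differ. For these paths the ratio in \eqref{omdef} tends to $0$ or $\infty$, so no Onsager--Machlup functional exists. \qed

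\end{document}
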